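\documentclass[12pt]{iopart}
\usepackage{iopams}

\begin{document}

\title{Deuterium Constraints on Neutrino Injection during Nucleosynthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We constrain a relic particle of mass $10$--$100$~GeV which decays into
neutrinos with a lifetime of $30$--$10^4$~s, a region left open by recent
nucleosynthesis studies. The neutrinos cascade on the thermal background, but
keep much of their total energy. They later produce neutrons, by scattering off
baryons and by annihilating into nucleon pairs, and the neutrons are captured
into deuterium. We prove a closed-form lower bound on the yield of the cascade
and combine it with empirical cross sections. For lifetimes of $300$--$10^4$~s,
the injected energy per entropy must be below $(2$--$8)\times10^{-9}$~GeV, even
if the hadronic branching ratio vanishes. Between $300$ and $3000$~s this is
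$50$--$140$ times stronger than the limit from the radiation density.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The primordial deuterium abundance is now measured to about one per cent, and
big-bang nucleosynthesis (BBN) predicts it with similar precision once the
baryon density is taken from the cosmic microwave background (CMB). A few extra
neutrons per million protons, supplied as nuclear burning ends, would spoil this
agreement~\cite{RenoSeckel,KKMT}. Deuterium is therefore a sensitive probe of
the long-lived particles found in many extensions of the standard model. Such a
particle, which we call $X$, is hardest to constrain when it decays into
neutrinos.

Kanzaki, Kawasaki, Kohri and Moroi~\cite{KKKM} obtained general limits on this
case for $m_X\geq100$~GeV, with the branching ratio $B_X$ of the three- and
four-body modes as a free parameter. In their BBN analysis the neutrinos act by
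making charged leptons and pions on the thermal background. Both effects are
weak at $t\sim10^3$~s. The photons do not yet dissociate nuclei, and a $50$~GeV
neutrino is already far below the pion threshold for a typical thermal target.

The limits for long lifetimes have since been improved
in~\cite{Acharya,Hambye}, and most recently by Bianco {\it et
al}~\cite{Bianco}. The latter work covers $\tau_X\gtrsim10^4$~s and shows the
importance of annihilation between two injected neutrinos (see
also~\cite{deLaix}). Shorter lifetimes were studied for $m_X\leq10$~GeV by Chang
{\it et al}~\cite{Chang}. Their main effect is $\bar\nu_ep\to ne^+$, a source of
deuterium which goes back to Scherrer~\cite{Scherrer}, and they discard a
neutrino after its first collision. The same reaction has been applied to the
lithium problem~\cite{PospelovPradler,Ovchynnikov}, and Monte Carlo transport
has been developed for injection around neutrino decoupling~\cite{Akita}. For
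heavier relics with $\tau_X<10^4$~s, Ref.~\cite{Bianco} points out that deep
inelastic scattering must be included and reports knowing of no such study. The
subsequent survey of decay channels~\cite{Bianco26} postpones the neutrino
channel.

Here we derive a constraint for this region. The main new ingredient is an
inequality for the neutrino cascade which holds for any number of collisions.
It reduces neutron production, by inelastic scattering and by annihilation, to
elementary integrals. The inequality is proved from the Boltzmann equation.
The resulting limit also depends on empirical neutron yields and on a reduced
nuclear network, which we state explicitly. No simulation is used.

Section~\ref{sec:bbn} derives the constraint, Section~\ref{sec:comp} compares it
with existing ones, and Section~\ref{sec:conclusion} concludes. The cascade and
the nuclear burning are treated in the appendices.

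\section{BBN Constraints}
\label{sec:bbn}

We consider a non-relativistic particle which decays as
\begin{equation}
 X\to\nu+\bar\nu \qquad {\rm or} \qquad X\to\nu\,(\bar\nu)+Y,
\end{equation}
where $Y$ is light and inert. The neutrino energy is $E_0=m_X/2$, and we take
$E_0\leq50$~GeV. We assume that the three flavors of $\nu$ and $\bar\nu$ are
injected equally, and we treat them as equally populated afterwards.

Let $Y_X=n_X/s$ be the yield before the decay. The quantity to be constrained is
the neutrino energy injected per entropy,
\begin{equation}
 Q=m_XY_X\quad(X\to\nu\bar\nu),\qquad Q=m_XY_X/2\quad(X\to\nu Y).
\end{equation}
The decay time $t'$ has the distribution $P(t')=e^{-t'/\tau_X}/\tau_X$.

In numerical formulae, times are in seconds and energies in GeV. For a
baryon-to-photon ratio $6.12\times10^{-10}$ and a helium mass fraction $0.246$,
the background after $e^\pm$ annihilation is
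\begin{equation}
\fl T=\frac{1.15~{\rm MeV}}{t^{1/2}},\qquad
 s=\frac{3.39\times10^{32}}{t^{3/2}}~{\rm cm}^{-3},\qquad
 n_p=\frac{2.22\times10^{22}}{t^{3/2}}~{\rm cm}^{-3}.
 \label{background}
\end{equation}
At the limits found below, the injected neutrinos carry at most about $1\%$ of
the energy of the thermal ones. We therefore neglect their effect on the
expansion and their role as targets in the cascade.

\subsection{Neutrino Cascade}

An energetic neutrino collides mostly with thermal neutrinos. About $95\%$ of
these collisions share its energy between two neutrinos, and only the rest make
$e^+e^-$. Cross sections on baryons are roughly proportional to energy, so the
two daughters together are nearly as effective as their parent.

To make this quantitative, let $\varphi(E;t,t')$ be the spectrum at time $t$ of
all descendants of one neutrino injected at $t'$. Let $G(E)$ be a positive,
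smooth, non-decreasing function such that $\ln G$ is convex in $1/E$. We show
in~\ref{app:Boltzmann} that
\begin{equation}
 \int dE\,E\,G(E)\,\varphi(E;t,t')\;\geq\;
 E_0\left(\frac{t'}{t}\right)^{1/2}\Phi(t')\,G(\bar E),
 \label{cascade}
\end{equation}
where
\begin{equation}
\fl N=1+\frac{E_0}{E_*},\qquad
 \bar E=\frac{E_0}{N}\left(\frac{t'}{t}\right)^{1/2},\qquad
 \Phi=N^{-\delta}\exp\left(-\frac{0.09\,E_0}{\sqrt{t'}}\right).
 \label{Phi}
\end{equation}
With $t_0=10^{2.5}$~s, the constants are
\begin{equation}
 (\delta,\,E_*)=\left\{
 \begin{array}{ll}
 (0.30,\ 0.014\,t') & \quad 10~{\rm s}<t'<t_0,\\
 (0.14,\ 0.019\,t') & \quad t'>t_0.
 \end{array}\right.
 \label{constants}
\end{equation}
Thus the cascade is at least as effective as $N\Phi$ neutrinos of energy
$\bar E$. The ratio $E_0/E_*$ is approximately the optical depth of the primary
neutrino. It suppresses the surviving energy only by a small power, whereas
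discarding the scattered neutrinos would give an exponential.

The number density of energetic neutrinos per unit energy, summed over the six
species, is
\begin{equation}
 f(E,t)=\frac{Qs}{E_0}\int^t dt'\,P(t')\,\varphi(E;t,t').
 \label{f}
\end{equation}
We omit decays before $10$~s.

\subsection{Scattering off Baryons}

Let $\sigma_n(E)$ be the inclusive cross section for producing a free neutron on
hydrogen or helium, per background proton and averaged over the six species.
We adopt the lower estimate
\begin{equation}
\fl \sigma_n(E)\geq\sigma_0\frac{E^2}{E+E_1},\qquad
 \sigma_0=0.2\times10^{-38}~{\rm cm^2\,GeV^{-1}},\qquad E_1=0.2~{\rm GeV}.
 \label{sigman}
\end{equation}
Table~\ref{table:sigma} compares it with the following contributions. We quote
$\sigma/E$ in units of $10^{-38}~{\rm cm^2\,GeV^{-1}}$.

Up to $0.1$~GeV we keep only $\bar\nu_ep\to ne^+$, with weight $1/6$. Its cross
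section below $0.3$~GeV is~\cite{StrumiaVissani}
\begin{equation}
 \sigma\simeq10^{-43}~{\rm cm}^2\;p_eE_e\,
 E^{-0.07056+0.02018\ln E-0.001953\ln^3E},
\end{equation}
where energies are in MeV and $E_e=E-1.293$. At $0.3$~GeV we add
$\bar\nu_\mu p\to n\mu^+$, for which $\sigma\simeq0.11\times10^{-38}~{\rm cm}^2$.

At $0.5$ and $1$~GeV the quasi-elastic cross section for each of these flavors
is about $0.20$ and $0.38\times10^{-38}~{\rm cm}^2$~\cite{Formaggio}. Including
the protons in helium, this contributes $0.15$ and $0.14$ to $\sigma_n/E$.
Neutral-current knock-out and single-pion production add roughly $0.03$ and
$0.08$.

At high energy the measured charged-current values of $\sigma/E$ are $0.474$ for
$\nu p$ and $0.500$ for $\bar\nu p$. On an isoscalar target they are $0.723$ and
$0.351$ per nucleon~\cite{BEBC}, which implies $0.972$ for $\nu n$ and $0.202$
for $\bar\nu n$. The probability that the final baryon is a neutron is taken
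from the hadronization model of~\cite{AGKY}. It is $1/3$, $1/2$, $1/2$ and $2/3$
for these four reactions. These fractions are given there for hadronic masses
below $3$~GeV, and we use them at higher masses as well. For each free proton,
helium contains $0.163$ protons and $0.163$ neutrons. The $e$ and $\mu$ flavors
then give
\begin{equation}
\fl \frac13\left[1.163\left(\frac{0.474}{3}+\frac{0.500}{2}\right)
 +0.163\left(\frac{0.972}{2}+\frac{2\times0.202}{3}\right)\right]=0.19 .
\end{equation}
Neutral currents act on all three flavors, with about $0.3$ times the
charged-current cross section. For a neutron fraction of $1/3$ they add $0.07$.

\begin{table}
\begin{center}
\begin{tabular}{l|ccccccc}\hline\hline
$E$ (GeV) & 0.01 & 0.03 & 0.1 & 0.3 & 0.5 & 1 & $\gg1$\\ \hline
Channels in the text & 0.011 & 0.035 & 0.075 & 0.14 & 0.18 & 0.22 & 0.26\\
Eq.~(\ref{sigman}) & 0.0095 & 0.026 & 0.067 & 0.12 & 0.14 & 0.17 & 0.20\\
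\hline\hline
\end{tabular}
\caption{$\sigma_n/E$ in units of $10^{-38}~{\rm cm^2\,GeV^{-1}}$.}
\label{table:sigma}
\end{center}
\end{table}

We have left out $\nu_\tau$ charged currents, the spectator nucleons of helium,
and the showers started by fast hadrons. These add neutrons and
deuterons~\cite{KKMT}, so their omission weakens our limit.

The function $G=E/(E+E_1)$ satisfies the conditions for Eq.~(\ref{cascade}).
The neutron production rate per proton, $S_1=\int dE\,\sigma_nf$, therefore
obeys\footnote
{Below $7$~MeV the right-hand side of Eq.~(\ref{sigman}) exceeds the true cross
section, by at most $5\times10^{-44}~{\rm cm}^2$. A cascade contains at most $N$
neutrinos on average (\ref{app:Boltzmann}), so this changes our results by about
$1\%$ or less.}
\begin{equation}
 S_1(t)\geq\sigma_0Qs\int_{10\,{\rm s}}^tdt'\,P(t')
 \left(\frac{t'}{t}\right)^{1/2}\Phi(t')\,\frac{\bar E}{\bar E+E_1}.
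 \label{S1}
\end{equation}

\subsection{Annihilation into Nucleon Pairs}

The second source is $\nu\bar\nu\to q\bar q$ between energetic neutrinos, the
process studied at later times in~\cite{Bianco}. At squared center-of-mass
energy $\hat s$, we write its cross section times the mean number of neutrons as
$\Sigma_nG_F^2\hat s/6\pi$, with
\begin{equation}
 \Sigma_n=\langle n\rangle\,
 \frac{m_Z^4}{(\hat s-m_Z^2)^2+m_Z^2\Gamma_Z^2}\,
 \sum_q12\left(g_{Lq}^2+g_{Rq}^2\right).
\end{equation}
The sum is $7.9$ for four quark flavors and $10.1$ for five.

Using approximate isospin symmetry, we take $\langle n\rangle$ to be half the
$p+\bar p$ multiplicity in hadronic $e^+e^-$ events. This multiplicity is at
least $0.21$ near $10$~GeV, is $0.64$ at $29$--$35$~GeV, and grows with
energy~\cite{PDG}. Hence $\Sigma_n\gtrsim0.8$ at $10$~GeV and $\Sigma_n\simeq4$
at $32$~GeV. We adopt
\begin{equation}
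 \Sigma_n\geq b\left(\sqrt{\hat s}-m_0\right),\qquad
 b=0.1~{\rm GeV}^{-1},\qquad m_0=2~{\rm GeV}.
 \label{Sigman}
\end{equation}
From $35$ to $100$~GeV the growth of the propagator alone maintains this
inequality. Below $10$~GeV it is an interpolation to the threshold. It requires
about $0.03$ neutrons per event at $4$~GeV, which is compatible with the
antiproton yields of~\cite{Piccolo}. Below threshold it holds trivially. The
accompanying antinucleons annihilate on hydrogen or helium, and we ignore the
further neutrons and deuterons which they release.

For neutrinos of energies $E$ and $E'$ at relative angle $\theta$, the variable
$w=(1-\cos\theta)/2$ is uniform on $[0,1]$. We have $\hat s=4EE'w$, and the flux
factor is $2w$. The angular average is thus at least
\begin{equation}
\fl \frac{4G_F^2b}{3\pi}EE'\int_0^1dw\,w^2\left(2\sqrt{EE'w}-m_0\right)
 =\frac{4G_F^2b}{9\pi}EE'\left(\frac{12}{7}\sqrt{EE'}-m_0\right).
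\end{equation}
There are three $\nu\bar\nu$ pairs, and each species has the spectrum $f/6$.
In terms of the moments $M_j=\int dE\,E^jf$, the rate per proton is
\begin{equation}
 S_2(t)\geq\frac{G_F^2b}{27\pi n_p}
 \left(\frac{12}{7}M_{3/2}^2-m_0M_1^2\right).
 \label{S2}
\end{equation}

The true rate can only decrease when neutrinos are removed, so here we keep only
decays after $t_0$. Equation~(\ref{cascade}) with $G=E^{1/2}$ gives
$M_{3/2}\geq QsE_0^{1/2}\mu_{3/2}$. Energy conservation gives $M_1\leq Qs\mu_1$.
The two functions are
\begin{equation}
\fl \mu_{3/2}(t)=\int_{t_0}^tdt'\,P(t')\left(\frac{t'}{t}\right)^{3/4}
 \frac{\Phi}{\sqrt N},\qquad
 \mu_1(t)=\int_{t_0}^tdt'\,P(t')\left(\frac{t'}{t}\right)^{1/2}.
\end{equation}

\subsection{Numerical Results}

A neutron made too early gives a deuteron which is burnt, and one made too late
decays before it is captured. In~\ref{app:D} we find that the final excess
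$\Delta$ of D/H over its standard value satisfies
\begin{equation}
\fl \Delta\geq\int_{t_1}^\infty dt\,W(t)\,[S_1(t)+S_2(t)],\qquad
 W(t)=0.8\,\frac{1-t_1/t}{1+(t/t_2)^{3/2}},
 \label{W}
\end{equation}
with $t_1=560$~s and $t_2=10^4$~s. Inserting Eqs.~(\ref{background}),
(\ref{S1}) and (\ref{S2}), we obtain
\begin{equation}
 \Delta\geq C_1Q+C_2Q^2,
\end{equation}
where
\begin{eqnarray}
 C_1&=&2.03\times10^4\int_{10}^\infty dt'\,P(t')\,
 \frac{\sqrt{t'}\,\Phi(t')\,\Omega(t')}{1+E_1N\ell(t')/(E_0\sqrt{t'})},
 \label{C1}\\
 C_2&=&9.7\times10^{12}\int_{t_1}^\infty\frac{dt}{t^{3/2}}\,W(t)
 \left(\frac{12}{7}E_0\,\mu_{3/2}^2-m_0\,\mu_1^2\right).
 \label{C2}
\end{eqnarray}
Here $\Omega=\int dt\,Wt^{-2}$ and $\ell=\Omega^{-1}\int dt\,Wt^{-3/2}$, both
integrated from $\max(t',t_1)$ to infinity. For Eq.~(\ref{C1}) we exchanged the
two time integrals and applied Jensen's inequality to $\bar E/(\bar E+E_1)$,
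which is convex in $\sqrt t$.

For the observed~\cite{PDG} and standard~\cite{Pitrou} abundances we use
\begin{eqnarray}
 ({\rm D/H})_{\rm obs}&=&(2.508\pm0.029)\times10^{-5},\\
 ({\rm D/H})_{\rm std}&=&(2.439\pm0.037)\times10^{-5}.
\end{eqnarray}
This prediction is at the low end of the published ones, which leaves more room
for an excess. Adding the errors in quadrature gives
$\Delta<\Delta_{\max}=1.6\times10^{-6}$ at $2\sigma$. Our main result is then
\begin{equation}
 Q<Q_{\max}=\frac{2\Delta_{\max}}{C_1+\sqrt{C_1^2+4C_2\Delta_{\max}}}.
 \label{main}
\end{equation}

Table~\ref{table:result} lists the values. The integrals were evaluated by hand
on a grid of four points per decade, which is adequate for an accuracy of about
$10\%$.\footnote
{For $t'\leq t_1$ and $t'=10^3$, $10^{3.5}$, $10^4$, one has
$10^4\,\Omega=5.85$, $4.5$, $1.30$, $0.19$ and $\ell=47$, $52$, $80$, $131$.
For $m_X=30$~GeV and $\tau_X=10^3$~s, at $\log_{10}t=3$, $3.25$, $3.5$, $3.75$,
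$4$, one has $\mu_{3/2}=0.14$, $0.21$, $0.21$, $0.17$, $0.11$ and
$\mu_1=0.28$, $0.38$, $0.39$, $0.33$, $0.25$.}
For $\tau_X\leq100$~s few decays occur after $t_0$, and we drop $S_2$. The limit
there comes from scattering off baryons, largely by neutrinos which have already
cascaded. For longer lifetimes annihilation is the larger source.

\begin{table}
\begin{center}
\begin{tabular}{ll|cccccc}\hline\hline
$m_X$ & $\log_{10}(\tau_X/{\rm s})$ & 1.5 & 2 & 2.5 & 3 & 3.5 & 4\\ \hline
10 GeV & $C_1$ & 8.3 & 40 & 115 & 173 & 148 & 85\\
 & $C_2$ & -- & -- & 1.0 & 5.4 & 6.5 & 3.4\\
 & $Q_{\max}$ & 190 & 40 & 8.2 & 4.1 & 4.0 & 5.7\\ \hline
30 GeV & $C_1$ & 5.9 & 32 & 103 & 163 & 144 & 84\\
 & $C_2$ & -- & -- & 2.4 & 15 & 20 & 11\\
 & $Q_{\max}$ & 270 & 51 & 6.3 & 2.8 & 2.5 & 3.4\\ \hline
100 GeV & $C_1$ & 2.9 & 19 & 76 & 132 & 123 & 74\\
 & $C_2$ & -- & -- & 2.0 & 19 & 35 & 25\\
 & $Q_{\max}$ & 550 & 82 & 7.2 & 2.6 & 2.0 & 2.4\\ \hline
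\multicolumn{2}{l|}{Limit on $Q$ from $\Delta N_{\rm eff}<0.1$}
 & 2000 & 1100 & 640 & 360 & 200 & 110\\ \hline\hline
\end{tabular}
\caption{The deuterium limit (\ref{main}) and the radiation limit (\ref{Neff}).
$C_1$ is in ${\rm GeV}^{-1}$, $C_2$ in $10^{10}~{\rm GeV}^{-2}$, and the limits
on $Q$ in $10^{-9}$~GeV.}
\label{table:result}
\end{center}
\end{table}

The least certain inputs are $\sigma_0$, $b$ and $W$. If $\sigma_0$ and $b$ were
both halved, or if $W$ were halved, the limits would weaken by a factor of $2$
for $\tau_X\leq100$~s and by about $1.5$ for $\tau_X\geq10^3$~s.

Photo-dissociation cannot remove the excess. It starts only at
$t\simeq5\times10^4$~s. From the rates in~\ref{app:Boltzmann}, the energy per
entropy given to $e^+e^-$ in one $e$-fold of time is then about
$4QE_0\tau_X/t^2$. At our limits this is at most about
$2\times10^{-12}(5\times10^4/t)^2$~GeV, well below the level at which
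electromagnetic injection affects deuterium at those times~\cite{KKMT}.

\section{Comparison with Other Constraints}
\label{sec:comp}

\subsection{Constraint from CMB}

After the decay, the injected energy density is $Qs\,(\pi\tau_X/4t)^{1/2}$ if
losses are ignored. In terms of the effective number of neutrino species,
\begin{equation}
 \Delta N_{\rm eff}=8.9\times10^3\,Q\,\tau_X^{1/2}.
 \label{Neff}
\end{equation}
A recent combined analysis finds $N_{\rm eff}=2.990\pm0.070$~\cite{Goldstein},
so we compare with $\Delta N_{\rm eff}<0.1$. This choice favors the radiation
limit, because that analysis includes helium data, which are insensitive to
radiation produced later.

Table~\ref{table:result} shows that deuterium is stronger by a factor of
$4$--$10$ at $\tau_X\simeq30$~s, $13$--$28$ at $100$~s, and $50$--$140$ between
$300$ and $3000$~s. For $X\to\nu Y$ these factors are halved, since $Y$ also
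contributes to $N_{\rm eff}$.

\subsection{Three and Four-body Decay}

Hadrons emitted directly in the decay supply further neutrons, so they only
strengthen Eq.~(\ref{main}). Taken alone, they give limits which at best reach
$B_Xm_XY_X\sim10^{-14}$~GeV in our range of lifetimes, and which are much weaker
for $\tau_X\lesssim100$~s~\cite{KKMT}. Our limit is therefore the stronger one
for $B_X\lesssim10^{-6}$. This includes the case $m_X=100$~GeV and $B_X\to0$
of~\cite{KKKM}.

Below the $W$ mass, the branching ratio induced by electroweak radiation scales
as $m_X^4$~\cite{Hambye}. A dimensional estimate is
\begin{equation}
 B_X\sim\left(\frac{G_Fm_X^2}{16\pi^2}\right)^2
 \simeq5\times10^{-11}\left(\frac{m_X}{10~{\rm GeV}}\right)^4 .
\end{equation}
For $m_X=30$~GeV the corresponding limit is of order $10^{-6}$~GeV, far above
ours. Once real $W$ and $Z$ bosons can be emitted, $B_X$ rises quickly and the
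direct hadrons take over.

\subsection{Other Nucleosynthesis Analyses}

Our range meets that of~\cite{Chang} at $m_X=10$~GeV. To compare the mechanisms
with the same $W$ and $\Delta_{\max}$, we keep only $\bar\nu_ep\to ne^+$ for the
primary neutrinos. Its cross section saturates near
$0.9\times10^{-38}~{\rm cm}^2$, so that $\sigma_n\leq1.5\times10^{-39}~{\rm cm}^2$.
Even without attenuation, this gives
\begin{equation}
 C_1\leq\frac{\sigma_n}{E_0}\int dt\,Ws\simeq84~{\rm GeV}^{-1},
\end{equation}
and hence a limit no better than $1.9\times10^{-8}$~GeV. At $\tau_X=10^3$~s,
Eq.~(\ref{main}) is more than four times stronger. The gap widens with mass,
since the quasi-elastic limit weakens in proportion to $m_X$.

Our range meets that of~\cite{Bianco} at $\tau_X=10^4$~s. That work follows the
hadronic showers which we omit, and we claim no improvement at this or longer
lifetimes.

\section{Conclusion}
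\label{sec:conclusion}

We have shown that neutrinos of $5$--$50$~GeV injected during nucleosynthesis
remain an efficient source of deuterium even when the thermal background is
opaque to them. Equation~(\ref{main}) turns this into a limit on the relic
abundance which needs no hadronic decay mode. For $X\to\nu\bar\nu$ with
$\tau_X=10^3$~s it gives $m_XY_X\lesssim(3$--$4)\times10^{-9}$~GeV, two orders
of magnitude below the radiation limit. To our knowledge it is the strongest
constraint for $10~{\rm GeV}\lesssim m_X\lesssim m_W$ and
$30~{\rm s}\lesssim\tau_X<10^4$~s, and up to $100$~GeV when
$B_X\lesssim10^{-6}$. We expect a calculation with hadronic showers and a full
nuclear network to tighten it further.

\appendix

\section{Boltzmann equation}
\label{app:Boltzmann}

This appendix derives Eq.~(\ref{cascade}). We start from the linear Boltzmann
equation of~\cite{KKKM}, valid for $E\gg T,m_e$, and sum it over species.

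A process with cross section $\Sigma G_F^2\hat s/6\pi$ on one thermal neutrino
species has the rate
\begin{equation}
 \Gamma=\frac{4G_F^2}{9\pi}\,\Sigma\,E\rho_1,\qquad
 \rho_1=\frac{7\pi^2}{240}T_\nu^4 .
\end{equation}
We take the coefficients $\Sigma$ for light final states from Table~1
of~\cite{Bianco}.\footnote
{For $\nu_i\bar\nu_i\to\nu_i\bar\nu_i$ the coefficient is $4$, because two equal
amplitudes add. Table~A1 of~\cite{KKKM} lists $9$.}
Below, $y$ is the energy fraction of an outgoing neutrino.

\begin{enumerate}
\item Collisions $\nu\nu\to\nu\nu$ have total $\Sigma=6+3+3=12$. Both daughters
are uniform in $y$.

\item Collisions $\nu\bar\nu\to\nu\bar\nu$ have total $\Sigma=4+2+2=8$. The
daughters have the distributions $3y^2$ and $3(1-y)^2$.

\item Annihilation into $e^+e^-$ has
$\Sigma\leq1\pm4\sin^2\theta_W+8\sin^4\theta_W$, with the upper sign for
$\nu_e$. The flavor average of the right-hand side is $a=1.12$.

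\item Scattering off $e^-$ and $e^+$ has $\Sigma=4aR$, and the outgoing neutrino
has the distribution $\frac34(1+y^2)$. Here $R$ is $\rho+p$ for one $e^\pm$ spin
state, divided by that for one neutrino species. If $h$ is the $e^\pm$ entropy
in units of its massless value, entropy conservation gives
$R=h\,[11/(4+7h)]^{4/3}$. This increases on $0\leq h\leq1$, so $R\leq1$. For
$t>t_0$ we have $h<0.02$ and $R<0.08$.

\item Heavier final states are treated as pure absorption. With
$r=m_\mu^2/\hat s$, the flavor-averaged coefficients are
$\frac83(1-r)^2(1+r/2)$ for $e\mu$ and at most $a\sqrt{1-4r}$ for $\mu\mu$.
Their sum is below $0.53/r$, and below $0.41/r$ above the pion threshold. Pion
pairs add at most about $0.1/r$, at the $\rho$ peak. Above
$\hat s=1~{\rm GeV}^2$, where $1/r>89$, the total is below about $25$ once
narrow resonances are averaged over. We therefore use $\Sigma\leq0.6/r$. The
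thermal mean of $\hat s$, weighted with the rate for constant $\Sigma$, is
$12.3\,ET_\nu$. Hence the averaged coefficient obeys
$\Sigma_h\leq7.4\,ET_\nu/m_\mu^2$.
\end{enumerate}

Define $x=E/T_\nu$ and $du=(4G_F^2/9\pi)\rho_1T_\nu\,dt$, with $u=0$ at
injection. The spectrum $F(x,u)$ of one cascade starts from a single neutrino at
$x=x_0$ and obeys
\begin{equation}
 \frac{\partial F}{\partial u}=-\Sigma_{\rm tot}\,xF
 +\int_x^\infty dx'\,k(x/x')F(x',u),
 \label{Boltzmann}
\end{equation}
where
\begin{equation}
\fl k(y)=48(1-y+y^2)+3aR(1+y^2),\qquad
 \Sigma_{\rm tot}\leq20+4aR+a+\Sigma_h .
\end{equation}
Integration over $0<y<1$ gives
\begin{eqnarray}
 \Sigma_{\rm tot}-\int yk\,dy\leq a\left(1+\frac74R\right)+\Sigma_h,
 \label{int1}\\
 \int(1-y)k\,dy=20+\frac74aR,\\
 \int y\ln(1/y)\,k\,dy=\frac{29}{3}+\frac{15}{16}aR,\\
 \int y(1-y)k\,dy\geq\frac{32}{5}.
 \label{int4}
\end{eqnarray}
Equation~(\ref{Boltzmann}) is a fragmentation equation with loss, of the type
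studied in~\cite{Filippov,Bertoin}. We use the standard method of comparison
with a subsolution of the adjoint equation.

Choose constants $c$, $\delta$ and $\beta$ such that, throughout the evolution,
\begin{equation}
\fl c\geq20+\frac74aR,\qquad
 \delta\geq\frac{a(1+7R/4)}{29/3+15aR/16},\qquad
 \beta\geq\frac{5\Sigma_h}{32x}.
 \label{conditions}
\end{equation}
We claim that, for every $U>0$ and every positive, smooth, non-increasing
function $g$ with $\ln g$ convex,
\begin{equation}
\fl \int dx\,x\,g(1/x)F(x,U)\geq
 x_0\,(1+cx_0U)^{-\delta}\,e^{-\beta x_0}\,g\left(\frac1{x_0}+cU\right).
 \label{lemma}
\end{equation}

To prove this, set $\zeta=1/x+c(U-u)$ and $L(\zeta)=\ln g(\zeta)-\delta\ln\zeta$.
The function $L$ is convex and $L'\leq0$. Define
\begin{equation}
 V(x,u)=x\,e^{\psi},\qquad \psi=-\delta\ln x-\beta x+L(\zeta).
\end{equation}
Then $V(x_0,0)$ is the right-hand side of Eq.~(\ref{lemma}), and
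$V(x,U)\leq xg(1/x)$. It is therefore enough to show that $\int dx\,VF$ does not
decrease with $u$. All the integrals converge, since $x\leq x_0$ and $k$ is
bounded. By Eq.~(\ref{Boltzmann}),
\begin{equation}
\fl \frac{d}{du}\int dx\,VF=\int dx\,F\,{\cal D}V,\qquad
 {\cal D}V=\frac{\partial V}{\partial u}
 +x\left[\int_0^1dy\,k(y)V(yx,u)-\Sigma_{\rm tot}V\right].
\end{equation}
We have $\partial V/\partial u=-cL'V$. The replacement $x\to yx$ increases
$\zeta$ by $(1-y)/(yx)$. Using $e^q\geq1+q$ and the convexity of $L$, we find
\begin{equation}
 \frac{V(yx,u)}{V(x,u)}\geq
 y\left[1+\delta\ln\frac1y+\beta x(1-y)+L'(\zeta)\frac{1-y}{yx}\right].
\end{equation}
Equations~(\ref{int1})--(\ref{int4}) now give
\begin{eqnarray}
 \frac{{\cal D}V}{V}&\geq&-L'\left[c-20-\frac74aR\right]
 +x\left[\frac{32}{5}\beta x-\Sigma_h\right]\nonumber\\
 &&+\,x\left[\delta\left(\frac{29}{3}+\frac{15}{16}aR\right)
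 -a\left(1+\frac74R\right)\right].
\end{eqnarray}
Each square bracket is non-negative by Eq.~(\ref{conditions}), and $-L'\geq0$.
This proves Eq.~(\ref{lemma}).

Only processes (i) and (ii) increase the number of neutrinos. It therefore grows
at a rate of at most $20\int dx\,xF\leq20x_0$, and never exceeds $1+cx_0U$.

It remains to fix the constants. For $R\leq1$, Eq.~(\ref{conditions}) holds with
$c=22$ and $\delta=0.30$. For $R<0.08$ it holds with $c=20.2$ and $\delta=0.14$.
During $e^\pm$ annihilation, both $tT_\nu^2$ and $T_\nu^2/2H$ fall from $0.74$
to $0.67~{\rm MeV^2\,s}$. Let $\Theta$ be their upper value, which is
$0.74~{\rm MeV^2\,s}$ in general and $0.68~{\rm MeV^2\,s}$ after $t_0$. Using
$dt=-dT_\nu/(HT_\nu)$ and integrating to $T_\nu=0$, we obtain
\begin{equation}
 cx_0U\leq\frac{7\pi}{810}\,c\,G_F^2\Theta^2\,\frac{E_0}{t'} .
\end{equation}
This equals $68E_0/t'$ and $52E_0/t'$ in the two cases, so it is below $E_0/E_*$
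with $E_*$ from Eq.~(\ref{constants}). The right-hand side of Eq.~(\ref{lemma})
decreases with $U$, and we may replace $1+cx_0U$ by $N$.

Since $T_\nu$ decreases, we can take
$\beta=(5/32)\times7.4\,T_\nu^2(t')/m_\mu^2$. This gives
$\beta x_0\leq0.09E_0/\sqrt{t'}$. Finally we set $g(1/x)=G(xT_\nu(t))$ and
$T_\nu(t)/T_\nu(t')=(t'/t)^{1/2}$. The last relation holds to $5\%$ in general
and to $1\%$ for $t'>t_0$. Equation~(\ref{cascade}) follows.

\section{Deuterium burning}
\label{app:D}

This appendix derives Eq.~(\ref{W}). For $t>t_1$ the temperature is below
$50$~keV and only a few reactions remain active. We keep ${}^3{\rm He/H}$ fixed
at $X_3=1.05\times10^{-5}$. A free neutron is captured or decays in a time much
shorter than $t$, so we treat its fate as instantaneous.

Let $v$ be the net number of deuterons made by one neutron. The neutron forms D
at the rate $\Gamma_p$, undergoes ${}^3{\rm He}(n,p){\rm T}$ at the rate
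$\Gamma_3$, or decays. We make the unfavorable assumption that every triton
burns through ${\rm T}(d,n){}^4{\rm He}$, which removes a deuteron and returns a
neutron. Then $v(\Gamma_p+\Gamma_3+\tau_n^{-1})=\Gamma_p-\Gamma_3(1-v)$. The
rates of~\cite{SKM} give
$\langle\sigma v\rangle_{np}\simeq(5$--$6)\times10^{-20}~{\rm cm^3\,s^{-1}}$ and
$\Gamma_3/\Gamma_p\lesssim0.2$. Hence
\begin{equation}
 v=\frac{\Gamma_p-\Gamma_3}{\Gamma_p+\tau_n^{-1}}
 \gtrsim\frac{0.8}{1+(t/t_2)^{3/2}} .
 \label{v}
\end{equation}

With $S=S_1+S_2$, the abundance $D={\rm D/H}$ obeys
\begin{equation}
 \dot D=vS-\lambda_2D^2-\lambda_1D .
 \label{Deq}
\end{equation}
Here $\lambda_1=n_p(\langle\sigma v\rangle_{pd}
+X_3\langle\sigma v\rangle_{d\,^3{\rm He}})$. The two nearly equal branches of
${\rm D}+{\rm D}$ remove $2-v$ and $3-v$ deuterons, so that
$\lambda_2\simeq0.85\,n_p\langle\sigma v\rangle_{dd}$ while burning is active.
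We raise $0.85$ to $1$ as an allowance for the neglected change of $X_3$.

At $t=500$, $1000$ and $2000$~s, the rates of~\cite{BoschHale,LUNA} give
$\langle\sigma v\rangle_{dd}\simeq2.2$, $1.35$ and
$0.78\times10^{-17}~{\rm cm^3\,s^{-1}}$, and $\lambda_1/n_p\simeq9$, $4$ and
$2\times10^{-22}~{\rm cm^3\,s^{-1}}$. With $t_3=t/10^3~{\rm s}$, we use the upper
envelopes
\begin{equation}
 \bar\lambda_2=9.8\,t_3^{-13/6}~{\rm s}^{-1},\qquad
 \bar\lambda_1=3.3\times10^{-4}\,t_3^{-5/2}~{\rm s}^{-1}.
\end{equation}

A final abundance above $D_m=2.65\times10^{-5}$ is already excluded. Otherwise,
both $D$ and $D_{\rm std}$ lie below the solution $\bar D$ of
$d\bar D/dt=-\bar\lambda_2\bar D^2-\bar\lambda_1\bar D$ which ends at $D_m$.
This equation is linear in $1/\bar D$, and its solution is
$D_m/\bar D=e^{-J}(1-I)$, where
\begin{eqnarray}
 J(t)&=&\int_t^\infty\bar\lambda_1\,dt=0.22\,t_3^{-3/2},\\
 I(t)&=&D_m\int_t^\infty\bar\lambda_2e^J\,dt
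 =0.223\,t_3^{-7/6}\sum_{j=0}^\infty\frac{7J^j}{(7+9j)\,j!}.
\end{eqnarray}

The excess $\Delta=D-D_{\rm std}$ satisfies
\begin{equation}
 \dot\Delta=vS-[\lambda_2(D+D_{\rm std})+\lambda_1]\Delta .
\end{equation}
Neutrons injected before $t_1$ also raise the deuterium
abundance~\cite{RenoSeckel,Chang}, so we take $\Delta(t_1)\geq0$ and drop this
term. The fraction of an excess made at time $t$ which survives is then at least
\begin{equation}
\fl \exp\left[-\int_t^\infty(2\bar\lambda_2\bar D+\bar\lambda_1)\,dt\right]
 =e^{J}\left(\frac{D_m}{\bar D}\right)^2=e^{-J}(1-I)^2 .
\end{equation}
At $t=600$, $800$, $1000$, $1500$ and $3000$~s this equals $0.15$, $0.33$,
$0.46$, $0.65$ and $0.84$. The corresponding values of $1-t_1/t$ are $0.07$,
$0.30$, $0.44$, $0.63$ and $0.81$. At later times the deficit from unity is at
most $J+2I$, which is below $t_1/t$. We therefore replace the surviving fraction
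by $1-t_1/t$. Multiplying by Eq.~(\ref{v}) gives $W(t)$.

\end{document}
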